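\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\lm{\lambda}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\M{\mathcal M}
\def\B{\mathcal B}
\begin{document}

\begin{center}
{\Large\bf B\"acklund transformations as optimal time-discretizations for trigonometric Gaudin models of any rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct explicit B\"acklund transformations for the classical trigonometric Gaudin model of any compact simple Lie algebra, with spins on arbitrary orbits. They are commuting Hamiltonian diffeomorphisms of the whole real phase space and preserve the integrals of motion. With parameters taken from the Pad\'e approximants of the exponential, $O(m)$ of them reproduce a prescribed Gaudin flow at time $t$ with error at most $C(A|t|/m)^{2m+1}$, for every $m\ge 2A|t|$. The same holds for the $xyz$ magnet. In the trigonometric case we prove a matching lower bound: for schemes that work uniformly in the length of one spin, the least number of transformations giving $C^1$ accuracy $\delta$ at time $t\ge1$ is of order $t+\log(1/\delta)/\log\big(e+t^{-1}\log(1/\delta)\big)$.
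\end{abstract}

\section{Introduction}

Since the work of Kuznetsov and Sklyanin \cite{KS}, B\"acklund transformations (BTs) have been a standard source of explicit symplectic maps that share the integrals of a finite-dimensional integrable system. For the $sl(2)$ Gaudin magnet they were found by Hone, Kuznetsov and Ragnisco in the rational case \cite{HKR}, by Ragnisco and Zullo in the trigonometric case \cite{RZ}, and by Zullo in the elliptic case \cite{Z1}. These maps have real forms, and their small-step limits are Gaudin flows. In higher rank, complex BTs were studied by Fedorov for rational Lax matrices \cite{F}, and by Levin, Olshanetsky and Zotov as Hecke correspondences \cite{LOZ}. A different discretization of the rational $su(2)$ model, with deformed integrals, is due to Petrera and Suris \cite{PS}.

The word ``exact'' is often attached to these maps, and its meaning was clarified in \cite{Z2}. Under the spectrality assumption, a BT samples the flow generated by an integral of an eigenvalue of the Lax matrix. This is not the physical Hamiltonian but a nonlinear function of all the conserved quantities. To follow a prescribed flow, it is proposed in \cite{Z2} to fit the parameters numerically, one orbit at a time.

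Here we determine how well a prescribed flow can be followed with parameters that do not depend on the orbit. There are three results.
\begin{itemize}
\item[(A)] The real maps of \cite{RZ} extend to every simple Lie algebra and all spin orbits. For parameters near a pole of the Lax matrix they are single-valued and analytic on the whole phase space.
\item[(B)] Explicit compositions of them have any prescribed order $2m$, and at any fixed time they converge to the flow faster than exponentially in $m$. The map that \cite{RZ} attaches to a Gaudin Hamiltonian is the case $m=1$ for $sl(2)$.
\item[(C)] The number of BTs used is optimal up to a constant factor, jointly in the time and the accuracy. For $sl(2)$ it is exactly the least number that gives order $2m$. The class of competing schemes is specified in Section \ref{opt}.
\end{itemize}

Several of our tools are classical. The solution of Lax equations by factorization is described in \cite{RS}, its use for discretization in \cite{Su}, and dressing by unitary simple factors in \cite{TU}. Complex time steps are a known way to raise the order of an integrator (see \cite{CC}); here every intermediate state stays real. Unitary rational approximation of the exponential is studied in \cite{JS}, and the rate in (C) also occurs in quantum Hamiltonian simulation \cite{GS}.

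Section \ref{model} describes the model, and Section \ref{darb} gives the dressing matrix and the map. In Section \ref{flow} we prove (A) and recover the maps of \cite{RZ,Z1}. Sections \ref{pade} and \ref{opt} contain the precise statements and proofs of (B) and (C).

\section{Trigonometric Gaudin magnet of arbitrary rank}\label{model}

Let $\g$ be a complex simple Lie algebra, realized by matrices in a nontrivial irreducible representation. We choose the basis so that $\g$ is closed under Hermitian conjugation, the Cartan subalgebra $\h$ is diagonal and the positive root vectors are upper triangular. We write $X=X_-+X_0+X_+$ for the triangular decomposition and $(X,Y)=\mathrm{tr}\,XY$.

There are $N\ge2$ spins $S_k=S_k^\dagger\in\g$. The spin $S_k$ lies on the orbit $O_k$ of the compact group through a nonzero dominant element $\Lambda_k\in\h$. On the compact symplectic manifold $\M=O_1\times\dots\times O_N$, Hamilton's equations are
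$$\dot S_k=\{H,S_k\}=i[\nabla_kH,S_k].$$
Fix real numbers $\lm_k$, distinct modulo $\pi$, and an external field $\chi=\chi^\dagger\in\h$, which may vanish. The Lax matrix is
\begin{equation}\label{lax}
L(\lm)=\chi+\sum_{k=1}^N r(\lm-\lm_k)S_k,\qquad r(\lm)X=\cot(\lm)X+i(X_+-X_-).
\end{equation}
The operator $r$ satisfies
\begin{equation}\label{rprop}
\begin{gathered}
(r(\lm)X,Y)=-(X,r(-\lm)Y),\qquad (r(\lm)X)^\dagger=r(\bar\lm)X^\dagger,\\
r(\pm i\infty)X=\mp i(X_0+2X_\mp).
\end{gathered}
\end{equation}
The integrals of motion are the spectral invariants of $L(\lm)$ and the components of $J=\sum_k(S_k)_0$. They include the Gaudin Hamiltonians
\begin{equation}\label{Hj}
H_j=(S_j,\chi)+\sum_{k\ne j}\big(S_j,r(\lm_j-\lm_k)S_k\big),\qquad \sum_jH_j=(\chi,J).
\end{equation}
For $\g=sl(2)$ and $\chi=0$, the matrix $e^{-i\lm\sigma_3/2}L(\lm)e^{i\lm\sigma_3/2}$ is the Lax matrix of \cite{RZ}. Its residues differ from the $S_k$ by fixed rotations, and the Hamiltonians are the same.

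We shall need the following identity. If $[Y,L(\lm)]=0$ for some $Y\in\g$ and some regular point $\lm$, then for all $u$
\begin{equation}\label{key}
[r(u-\lm)Y,L(u)]=\sum_k r(u-\lm_k)\,[r(\lm_k-\lm)Y,S_k].
\end{equation}
Indeed, the difference of the two sides is $\pi$-periodic in $u$, has no poles and is bounded, so it is constant. By (\ref{rprop}) its values at $+i\infty$ and $-i\infty$ are respectively lower and upper triangular, with opposite diagonals. Hence it is zero.

\subsection{Spectral data near a pole}

Call a Hermitian $\nu\in\h$ \emph{adapted} to the site $j$ if $\alpha(\nu)=0$ for every root $\alpha$ with $\alpha(\Lambda_j)=0$. Call it a \emph{coweight} if all the numbers $\alpha(\nu)$ are integers. Expand $\Lambda_j$ in fundamental coweights,
\begin{equation}\label{fund}
\Lambda_j=\sum_a\alpha_a(\Lambda_j)\,\varpi_a ,
\end{equation}
where the $\alpha_a$ are the simple roots. Since $\Lambda_j$ is dominant, each $\varpi_a$ with a nonzero coefficient is adapted to $j$.

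Let $G$ be the connected complex group of $\g$. The pairs $(g\Lambda_jg^{-1},X)$ of commuting elements of $\g$, with $g\in G$, form a complex manifold of dimension $\dim\g$. The projection to $X$ has a bijective differential at each point $(S,S)$ with $S\in O_j$, because $\g=\ker\mathrm{ad}\,S\oplus[\g,S]$. It is also injective on this compact set. It therefore has a holomorphic inverse on a tubular neighbourhood $U_j$ of $O_j$ in $\g$. Using this inverse, put
$$p_\nu(X)=g\nu g^{-1},\qquad X\in U_j .$$
An adapted $\nu$ is fixed by the stabilizer of $\Lambda_j$, which is connected. So $p_\nu(X)$ is well defined and commutes with $X$. Uniqueness of the local inverse gives
\begin{equation}\label{equiv}
dp_\nu(X)\,[Y,X]=[Y,p_\nu(X)],\qquad p_\nu(X^\dagger)=p_\nu(X)^\dagger,
\end{equation}
and $p_{\Lambda_j}(S)=S$ on $O_j$. For $sl(n)$ in the defining representation, $p_\nu(X)$ is a constant linear combination of the spectral projectors of $X$ on its clusters of eigenvalues.

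As $\lm\to\lm_j$, the matrix $(\lm-\lm_j)L(\lm)$ tends to $S_j$ uniformly on $\M$. We fix $0<\rho<\pi/4$ such that, for every $j$, it is holomorphic with values in $U_j$ on $|\lm-\lm_j|\le2\rho$. On this disc we define
\begin{equation}\label{phi}
\begin{gathered}
P(\lm)=p_\nu\big((\lm-\lm_j)L(\lm)\big),\\
\varphi(\lm)=(P(\lm),L(\lm))=\frac{(\nu,\Lambda_j)}{\lm-\lm_j}+\sum_{q\ge0}\varphi^{j,\nu}_q\,(\lm-\lm_j)^q .
\end{gathered}
\end{equation}
The coefficients are real analytic functions on $\M$, linear in $\nu$. Cauchy's formula on the circle $\Gamma$: $|\lm-\lm_j|=\rho$ gives
\begin{equation}\label{cauchy}
\|\varphi_q^{j,\nu}\|_{C^2(\M)}\le C\rho^{-q-1}.
\end{equation}
Any variation of $P$ lies in $[\g,P]$, which is orthogonal to $L$. Hence
\begin{equation}\label{var}
d\varphi(\lm)=(P(\lm),dL(\lm)).
\end{equation}
For the same reason $\varphi_0^{j,\nu}$ is the pairing of $p_\nu(S_j)$ with the constant term of $L$ at $\lm_j$. In particular
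\begin{equation}\label{Hphi}
H_j=\varphi_0^{j,\Lambda_j}=\sum_{a:\ \alpha_a(\Lambda_j)>0}\alpha_a(\Lambda_j)\,\varphi_0^{j,\varpi_a}.
\end{equation}
If $\Lambda_j$ is regular, every $\nu$ is adapted and the functions $\varphi(\lm)$ are the coordinates of the diagonalized Lax matrix. All the spectral integrals are then polynomials in the $\varphi_q^{j,\nu}$.

For $sl(2)$ we have $\Lambda_j=s_j\sigma_3$ and take $\nu=\sigma_3/2$. Then $\varphi$ is the branch $\gamma$ of $\sqrt{-\det L}$ with residue $s_j$, and $P=L/2\gamma$, $H_j=2s_j\varphi_0$.

\section{Darboux-dressing matrix and explicit map}\label{darb}

Fix a site $j$, an adapted coweight $\nu$, and $\zeta=\lm_0+i\epsilon$ with $\lm_0,\epsilon$ real, $\epsilon\ne0$ and $|\zeta-\lm_j|<\rho$. Put
$$b(\lm)=\frac{\sin(\lm-\zeta)}{\sin(\lm-\bar\zeta)}.$$
For a projector $\Pi$ we have $b^\Pi=1+(b-1)\Pi$. The eigenvalues of $P(\lm)$ are those of $\nu$, so they lie in a set $\{\nu_0,\nu_0+1,\dots,\nu_0+\ell\}$. Let $\Pi_s(\lm)$ be the spectral projector of $P(\lm)$ on the eigenvalues $\ge\nu_0+s$. These projectors are holomorphic, they commute, and
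$$P-\nu_0=\Pi_1+\dots+\Pi_\ell,\qquad \Pi_s(\bar\lm)^\dagger=\Pi_s(\lm).$$
We require three properties of the dressing matrix.
\begin{itemize}
\item[(i)] $D$ is rational in $e^{2i\lm}$. It is holomorphic and invertible away from $\zeta,\bar\zeta$ (mod $\pi$), the points $\pm i\infty$ included.
\item[(ii)] $D\,b^{\nu_0-P}$ is holomorphic and invertible at $\zeta$ and $\bar\zeta$.
\item[(iii)] $D(\bar\lm)^\dagger D(\lm)=1$, and $D(+i\infty)$ is lower triangular with positive diagonal.
\end{itemize}
Condition (ii) takes the place of the spectrality condition of \cite{KS,RZ}. There is at most one solution. Indeed, the ratio $D'D^{-1}$ of two solutions is constant by Liouville's theorem, and a unitary triangular matrix with positive diagonal is the identity.

To construct the solution, start from $F_0=1$. For $s=1,\dots,\ell$ let $\pi_s$ be the \emph{orthogonal} projector onto the image of $F_{s-1}(\zeta)\Pi_s(\zeta)$, and put
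$$F_s(\lm)=b(\lm)^{\pi_s}F_{s-1}(\lm)\,b(\lm)^{-\Pi_s(\lm)}.$$
Suppose that $F_{s-1}$ is holomorphic and invertible at $\zeta$. The only term of $F_s$ that could be singular there is $b^{-1}(1-\pi_s)F_{s-1}\Pi_s$, and it is regular by the choice of $\pi_s$. The two projectors have equal rank, so $\det F_s=\det F_{s-1}$. Thus every $F_s$ is holomorphic and invertible at $\zeta$. The same holds at $\bar\zeta$, because $F_s(\bar\lm)^\dagger F_s(\lm)=1$. It follows that
\begin{equation}\label{D}
D(\lm)=U\,b(\lm)^{\pi_\ell}\cdots b(\lm)^{\pi_1}
\end{equation}
satisfies (i)--(iii), where $U$ is the constant unitary matrix, given by the Gram--Schmidt process, that normalizes $D(+i\infty)$. Only finitely many Taylor coefficients of $P$ at $\zeta$ enter (\ref{D}). So the map
\begin{equation}\label{map}
\B^{j,\nu}_\zeta:\qquad \tilde S_k=D(\lm_k)S_kD(\lm_k)^{-1},\qquad k=1,\dots,N,
\end{equation}
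is explicit in the old variables, and it is defined at every point of $\M$. For real $\zeta$ we let $\B_\zeta^{j,\nu}$ be the identity.

\section{Symplecticity and interpolating Hamiltonian flow}\label{flow}

The factors in (\ref{D}) need not belong to $G$, so it is not yet clear that $\tilde S_k\in\g$. This is part of our first result.

\medskip\noindent{\bf (A)} \emph{The map $\B^{j,\nu}_\zeta$ is the time-one map on $\M$ of the Hamiltonian}
\begin{equation}\label{h}
h^{j,\nu}_\zeta=2\sum_{q\ge0}\frac{\mathrm{Im}\big[(\zeta-\lm_j)^{q+1}\big]}{q+1}\,\varphi_q^{j,\nu},
\end{equation}
\emph{and $\tilde L=DLD^{-1}$. The functions $\varphi^{j,\nu}_q$, for all $j,\nu,q$, are in involution. Hence the maps (\ref{map}) are commuting real analytic symplectic diffeomorphisms of $\M$, and they preserve $J$ and the spectrum of $L(\lm)$.}

\medskip
To prove this, let $f$ be holomorphic near $\Gamma$ with $\overline{f(\bar\lm)}=f(\lm)$, and put
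$$h_f=\frac1{2\pi i}\oint_\Gamma f\varphi\,d\lm,\qquad M(u)=-\frac1{2\pi}\oint_\Gamma f(\lm)\,r(u-\lm)P(\lm)\,d\lm .$$
The function $h_f$ is real, and its flow is complete because $\M$ is compact. By (\ref{var}) and (\ref{rprop}) its equations of motion are $\dot S_k=[M(\lm_k),S_k]$. Identity (\ref{key}) with $Y=P(\lm)$ then gives, for $u$ off $\Gamma+\pi\mathbb Z$,
\begin{equation}\label{laxeq}
\dot L(u)=[M(u),L(u)].
\end{equation}
The diagonal part at $u=+i\infty$ shows that $J$ is conserved. If $\varphi',P'$ belong to any site and any adapted element, then $\dot\varphi'=(P',[M,L])=0$. Choosing $f=(\lm-\lm_j)^{-q-1}$, for which $h_f=\varphi_q^{j,\nu}$, proves involutivity.

Write $M_{\rm in}$ and $M_{\rm out}$ for $M$ inside and outside $\Gamma$. By moving the contour, both continue to an annulus around $\Gamma$, where
$$M_{\rm in}-M_{\rm out}=ifP .$$
Along a trajectory, with time $\tau$, solve the linear equations
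$$\dot E=M_{\rm in}E,\qquad \dot T=M_{\rm out}T,\qquad E_{\tau=0}=T_{\tau=0}=1 .$$
Then $E$ is holomorphic and invertible inside $\Gamma$. The matrix $T$ is $\pi$-periodic, and is holomorphic and invertible outside $\Gamma+\pi\mathbb Z$, including at $\pm i\infty$. Let $L,P$ now denote the initial values. From (\ref{laxeq}) and (\ref{equiv}) we get $L_\tau=TLT^{-1}$ and $P_\tau=EPE^{-1}$. On the annulus, therefore,
$$\frac{d}{d\tau}(T^{-1}E)=T^{-1}\,ifP_\tau\,E=(T^{-1}E)\,ifP ,$$
and at $\tau=1$
\begin{equation}\label{fact}
T=E\,e^{-ifP}.
\end{equation}

We now choose
\begin{equation}\label{f}
f(\lm)=\int_{-\epsilon}^{\epsilon}\cot(\lm-\lm_0-i\xi)\,d\xi ,\qquad\text{so that}\quad e^{-if}=b .
\end{equation}
Replacing $\cot x$ by $1/x$ changes $f$ by a function holomorphic inside $\Gamma$, and so changes $h_f$ by a constant. Taking residues then shows that $h_f$ equals (\ref{h}) up to a constant.

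Consider $D'=e^{i\nu_0f}T$ at $\tau=1$. By (\ref{fact}) it continues inside $\Gamma$ as $E\,b^{P-\nu_0}$, so it satisfies (i) and (ii). By (\ref{rprop}) we have $M(\bar u)^\dagger=-M(u)$, which gives the unitarity in (iii). Moreover
$$M_{\rm out}(+i\infty)=-(Z_0+2Z_-),\qquad Z=\frac1{2\pi i}\oint_\Gamma fP\,d\lm=Z^\dagger .$$
This matrix is lower triangular with real diagonal, and $f(+i\infty)=-2i\epsilon$. So $D'(+i\infty)$ is lower triangular with positive diagonal, and by uniqueness $D'=D$. Thus $L_{\tau=1}=DLD^{-1}$. The residues of this equation are (\ref{map}), and (A) is proved.

\subsection{Physical transformations of the $xxz$ and $xyz$ magnets}\label{xyz}

The argument also covers the elliptic $sl(2)$ model. There $\chi=0$ and $r(\lm)\sigma_a=w_a(\lm)\sigma_a$, with $(w_1,w_2,w_3)=(1,\mathrm{dn},\mathrm{cn})/\mathrm{sn}$ and modulus in $(0,1)$. The $\lm_k$ are distinct modulo $2K$, and periodicity is replaced by
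\begin{equation}\label{qp}
L(\lm+2K)=\sigma_3L(\lm)\sigma_3,\qquad L(\lm+2iK')=\sigma_1L(\lm)\sigma_1 .
\end{equation}
The first two relations in (\ref{rprop}) still hold. So does (\ref{key}), since an entire traceless matrix obeying (\ref{qp}) vanishes. Take $\rho$ so small that the lattice translates of the disc of radius $2\rho$ are disjoint. The proofs of involutivity and of (\ref{fact}), with the same $f$, are then unchanged, and $T$ obeys (\ref{qp}).

Let $g$ be the principal square root of $1-\mathrm{sn}^2(i\epsilon)/\mathrm{sn}^2(\lm-\lm_0)$. It is holomorphic and doubly periodic off the translates of the segment $[\bar\zeta,\zeta]$. Put $\Pi=P+\frac12$. By (\ref{fact}), the matrix $D=gT$ continues inside $\Gamma$ as
$$\frac{\lm-\bar\zeta}{\lm-\lm_0}\,E\,b^{\Pi}$$
times a holomorphic function without zeros. So $D$ obeys (\ref{qp}) and has only a simple pole at $\lm_0$. This forces $D=d_0+\sum_a d_aw_a(\lm-\lm_0)\sigma_a$ with constants $d_0,d_a$.

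Let $v$ be a unit eigenvector of $L(\zeta)$ with eigenvalue $\gamma(\zeta)$. The kernel of $D(\zeta)$ is the image of $\Pi(\zeta)$, namely $\mathbb Cv$. The kernel of $D(\bar\zeta)$ is $\ker\Pi(\bar\zeta)=v^\perp$. Since the $w_a$ are odd, $D(\bar\zeta)$ is the adjugate of $D(\zeta)$, so $D(\zeta)$ has image $v^\perp$. It is therefore a multiple of $1-vv^\dagger$, and
\begin{equation}\label{Dell}
D(\lm)\ \propto\ 1-\sum_{a=1}^3\frac{w_a(\lm-\lm_0)}{w_a(i\epsilon)}\,(v^\dagger\sigma_av)\,\sigma_a .
\end{equation}
This is the physical dressing matrix of \cite{Z1}, where $v\propto(1,-Q)^T$. Its map is thus the time-one map of (\ref{h}). Both the flow and (\ref{Dell}) are continuous in the modulus, and at modulus zero (\ref{Dell}) is the physical dressing matrix of \cite{RZ}. So for $sl(2)$ and $\nu=\sigma_3/2$ our map (\ref{map}) is that of \cite{RZ}.

\section{Discretizations of arbitrary order}\label{pade}

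By (A), composing BTs amounts to adding the Hamiltonians (\ref{h}). We choose the parameters so that the unwanted terms cancel. The polynomial
$$Q_m(y)=\sum_{k=0}^m\frac{(2m-k)!\,m!}{(2m)!\,k!\,(m-k)!}\,y^k=\prod_{k=1}^m(1+\theta_ky)$$
gives the diagonal Pad\'e approximant of the exponential \cite[Section IV.3]{HW}:
\begin{equation}\label{padeerr}
e^y-\frac{Q_m(y)}{Q_m(-y)}=\frac{(-1)^m(m!)^2}{(2m)!\,(2m+1)!}\,y^{2m+1}+O(y^{2m+2}).
\end{equation}
Taking logarithms, we see that for $m\ge1$ the real numbers $\vartheta_l=\sum_k\theta_k^l$ satisfy
\begin{equation}\label{sums}
\vartheta_1=\tfrac12,\qquad \vartheta_3=\vartheta_5=\dots=\vartheta_{2m-1}=0 .
\end{equation}
We also need the bound
\begin{equation}\label{zeros}
|\theta_k|\le1/(m+1),
\end{equation}
known from the theory of Bessel polynomials \cite{Gr}. Its proof is short. We have $yQ_m''-(y+2m)Q_m'+mQ_m=0$, so the zeros $y_k=-1/\theta_k$ are simple. If $y_1$ has the least modulus, the equation gives $y_1+2m=2\sum_{k>1}(1-y_k/y_1)^{-1}$. Each term of the sum has real part at most $\frac12$, whence $\mathrm{Re}\,y_1\le-m-1$.

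Let the Hamiltonian to be discretized be a finite real combination
\begin{equation}\label{H}
H=\sum_\sigma c_\sigma\,\varphi^{j_\sigma,\nu_\sigma}_{q_\sigma},
\end{equation}
where the $\nu_\sigma$ are adapted coweights, and let $\Phi_t$ be its flow. By (\ref{Hphi}) this includes every linear combination of the $H_j$, such as the mean-field Hamiltonian of \cite{RZ}. Define $\Psi_{m,t}$ as the composition of the maps $\B_\zeta^{j_\sigma,\nu_\sigma}$ over all $\sigma$, all $k=1,\dots,m$ and all solutions $\zeta$ of
\begin{equation}\label{par}
(\zeta-\lm_{j_\sigma})^{q_\sigma+1}=i\,c_\sigma t\,\theta_k .
\end{equation}
These parameters do not depend on the point of $\M$. Put $A=\max_\sigma|c_\sigma|\rho^{-q_\sigma-1}$.

\medskip\noindent{\bf (B)} \emph{There is a constant $C$, depending only on the model and on (\ref{H}), with the following property. For all real $t$ and all integers $m\ge\max(1,2A|t|)$, the map $\Psi_{m,t}$ is a symplectic diffeomorphism of $\M$ preserving the integrals of motion, and}
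\begin{equation}\label{upper}
\|\Psi_{m,t}\circ\Phi_{-t}-\mathrm{id}\|_{C^1}\le C\Big(\frac{A|t|}{m}\Big)^{2m+1}.
\end{equation}
\emph{Moreover, for every $n\ge1$,}
\begin{equation}\label{iter}
\sup_{\M}\big|\Psi_{m,t}^{\,n}-\Phi_{nt}\big|\le Cn\Big(\frac{A|t|}{m}\Big)^{2m+1}.
\end{equation}
\emph{This holds for all the models (\ref{lax}) and for the $xyz$ magnet.}

\medskip
By (\ref{zeros}), all the parameters (\ref{par}) satisfy $|\zeta-\lm_{j_\sigma}|<\rho$, so Section \ref{flow} applies. Fix $\sigma$ and drop it from the notation. When (\ref{h}) is summed over the $q+1$ solutions of (\ref{par}), only the powers of $\zeta-\lm_j$ divisible by $q+1$ survive. Summing also over $k$ gives
$$2\sum_{l\ge1}\frac{\mathrm{Im}(i^l)}{l}\,(ct)^l\,\vartheta_l\,\varphi_{(q+1)l-1}.$$
The terms with even $l$ vanish. By (\ref{sums}) the term $l=1$ is $ct\varphi_q$, and the other terms with $l<2m+1$ vanish. By (\ref{cauchy}) and (\ref{zeros}), the remaining terms have total $C^2$ norm at most
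$$C\sum_{l\ge2m+1}\frac{2m}{l}\Big(\frac{A|t|}{m}\Big)^l\le2C\Big(\frac{A|t|}{m}\Big)^{2m+1}.$$
Hence $\Psi_{m,t}$ is the time-one map of $tH+\Delta$, where $\Delta$ obeys a bound of this form and commutes with $H$. If $\Theta_\tau$ is the flow of $\Delta$, then $\Psi_{m,t}^{\,n}=\Theta_n\circ\Phi_{nt}$. Gronwall's inequality for $\Theta_1$ gives (\ref{upper}). The map $\Theta_n$ moves each point by at most $n$ times the supremum of its vector field, which gives (\ref{iter}). This proves (B).

For example, in the $xxz$ and $xyz$ magnets the two maps (\ref{Dell}) with
$$\zeta=\lm_j+\frac{t}{8s_j}\Big(i\pm\frac1{\sqrt3}\Big)$$
compose to a fourth-order discretization of the flow of $H_j$.

\section{Optimality}\label{opt}

We return to the model (\ref{lax}) and consider
$$H=\sum_{j<N}c_jH_j,$$
with exactly $d\ge1$ nonzero coefficients, one of which is $c_1$. By (\ref{Hj}), any combination of the $H_j$ can be brought to $c_N=0$ by subtracting the generator of a rigid rotation.

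We let the length of the last spin vary. Let $\widehat\M$ be the union of the phase spaces obtained by replacing $\Lambda_N$ with $\kappa\Lambda_N$, $1\le\kappa\le2$; any shorter interval would do. The parameters (\ref{par}) do not involve $\kappa$, and by compactness $\rho$ and (\ref{cauchy}) can be taken uniform in $\kappa$ for $j<N$. So (B) holds on $\widehat\M$. The points $(\Lambda_1,\dots,\Lambda_{N-1},\kappa\Lambda_N)$ will be called \emph{aligned states}.

We allow a wide class of competitors. A \emph{step} is any map of the form $\tilde L=DLD^{-1}$, defined at least near the aligned states, such that:
\begin{itemize}
\item for real $\lm$, the matrix $D(\lm)$ is invertible and is a $C^1$ function of the state;
\item at the aligned states $D$ is proportional to $e^{i\beta}b(\lm)^\nu$, for a fixed nonreal $\zeta$, a fixed coweight $\nu$ and a fixed Hermitian $\beta\in\h$.
\end{itemize}
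Its \emph{cost} is $\max_\alpha|\alpha(\nu)|$, and the cost of a composition is the sum of the costs.

Rigid rotations generated by $J$ are steps of cost zero. The maps (\ref{map}) are steps, since $P=\nu$ and $D=b^{\nu-\nu_0}$ at an aligned state. The physical maps of \cite{RZ} are steps of cost one for \emph{every} nonreal $\zeta$ and either sign of $\gamma$. Indeed, at an aligned state $\gamma(\zeta)\ne0$, because all the $\mathrm{Im}\cot(\zeta-\lm_k)$ have the same sign, and (\ref{Dell}) is proportional to $b^{\pm\sigma_3/2}$.

The cost of $\Psi_{m,t}$ is at most a constant times $m$. It is at most $dm$ when the $\Lambda_j$ are multiples of minuscule coweights, that is, coweights of cost one. This is always so for $sl(2)$.

By the \emph{error} of a composition $\Psi$ at time $t$ we mean $\|\Psi\circ\Phi_{-t}-\mathrm{id}\|_{C^1(\widehat\M)}$. Let $n(t,\delta)$ be the least $n\ge1$ such that some composition of cost at most $n$ has error at most $\delta$.

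\medskip\noindent{\bf (C)} \emph{If compositions of cost at most $n$ have error $o(|t|^{2m-1})$ along a sequence $t\to0$, then $n\ge dm$. In the minuscule case, the least cost of a scheme of order $2m$ is therefore exactly $dm$. In all cases there are $c,C>0$ such that, for $t\ge1$ and $0<\delta\le\frac12$,}
\begin{equation}\label{theta}
c\,\mathcal N\le n(t,\delta)\le C\,\mathcal N,\qquad \mathcal N=t+\frac{\log(1/\delta)}{\log\big(e+t^{-1}\log(1/\delta)\big)} .
\end{equation}

The proofs of the lower bounds use only the differential of $\Psi$ at the aligned states. They thus apply also to compositions that are not globally defined.

\subsection{Reduction to rational approximation}

Let $\alpha$ be the highest root, so that all $\alpha(\Lambda_k)>0$. At an aligned state $L(x)\in\h$, and
$$\alpha(L(x))=\alpha(\chi)+\sum_{k<N}\alpha(\Lambda_k)\cot(x-\lm_k)+\kappa\,\alpha(\Lambda_N)\cot(x-\lm_N).$$
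This function has one simple real zero between consecutive poles, hence $N\ge2$ zeros modulo $\pi$. At most one of them has $\cot(x-\lm_N)=0$. Any other zero $x$ has $dx/d\kappa\ne0$, so it sweeps out an interval as $\kappa$ varies.

For such an $x$, consider the complex-valued linear form $\psi=(e_{-\alpha},dL(x))$ on the tangent space at the aligned state, where $e_{-\alpha}$ is a root vector. It equals $\sum_k(\cot(x-\lm_k)+i)(e_{-\alpha},dS_k)$, so it is not zero. A step fixes the aligned state, and its differential there is
$$d\tilde L=D\,dL\,D^{-1}+[dD\,D^{-1},L].$$
The commutator does not contribute to $\psi$, because $[L(x),e_{-\alpha}]=0$. So the step multiplies $\psi$ by $e^{i\alpha(\beta)}b(x)^{\alpha(\nu)}$.

The flow is treated in the same way. By (\ref{laxeq}) with $f=1/(\lm-\lm_j)$ and $\nu=\Lambda_j$, it obeys a Lax equation with $M(u)=-i\sum_jc_j\,r(u-\lm_j)S_j$. It therefore multiplies $\psi$ by $e^{it\omega}$, where
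$$\omega=-\sum_{j<N}c_j\,\alpha(\Lambda_j)\cot(x-\lm_j).$$

In the variable $y=\tan(x-\lm_1)$, each $b$ has degree one, and $\omega$ is a real rational function of degree $d$ with a simple pole at $y=0$. Fix a nondegenerate compact interval $I$ of swept values of $y$ on which $\omega$ is finite and monotone. We conclude that a composition of cost at most $n$ and error at most $\delta$ yields a rational function $R$ with
\begin{equation}\label{R}
\deg R\le n,\qquad |R|=1\ \text{ on }\mathbb R,\qquad |R-e^{it\omega}|\le\delta\ \text{ on }I .
\end{equation}

The first assertion of (C) now follows. If $\delta=o(|t|^{2m-1})$, then by (\ref{padeerr})
$$t^{1-2m}\Big(R-\frac{Q_{m-1}(it\omega)}{Q_{m-1}(-it\omega)}\Big)$$
converges on $I$ to a nonzero multiple of $\omega^{2m-1}$. These functions have degree at most $n+d(m-1)$. So does their limit, as one sees by normalizing the joint coefficient vector of numerator and denominator and passing to a subsequence. Hence $d(2m-1)\le n+d(m-1)$, that is, $n\ge dm$.

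\subsection{The quantitative bound}

We show that (\ref{R}), with $n\ge1$, $t>0$ and $0<\delta\le\frac12$, implies
\begin{equation}\label{lower}
n\ge ct,\qquad \delta\ge(ct/n)^{4n+2}.
\end{equation}
In this argument $c,C$ are positive constants that depend only on $\omega$ and $I$ and may change from line to line.

The argument of $R$ changes along $I$ by at least $t\,|\omega(I)|-\pi$, where $|\omega(I)|$ is the length of the image. It changes by at most $2\pi n$, since a nonconstant $R$ takes each value at most $n$ times. This gives $n\ge ct$.

Write $R=p/q$ with coprime polynomials, scaled so that
$$pq=\prod_{k=1}^{n'}\frac{y-a_k}{1+|a_k|},\qquad n'\le2n .$$
On $I$ we have $|p|=|q|\le C^n$. The function $F=p-qe^{it\omega}$ satisfies $|F|\le C^n\delta$ on $I$. By Markov's inequality for polynomials and $t\le Cn$, it also satisfies $|F''|\le C^n$. Taylor's formula with increment $\frac12|I|\sqrt\delta$ then gives $|F'|\le C^n\sqrt\delta$.

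Let $V$ be the square of the denominator of $\omega$, and consider
$$W=V\,pq\,\Big(\frac{R'}{R}-it\omega'\Big)=V\,\big(qF'-(q'+it\omega'q)F\big).$$
The first expression shows that $W$ is a polynomial of degree at most $2n+2d$. The second shows that $|W|\le C^n\sqrt\delta$ on $I$. By Bernstein's growth inequality, a polynomial of degree $l$ is bounded on the unit disc by $C^l$ times its maximum on $I$. Thus
\begin{equation}\label{Wup}
|W(y)|\le C^n\sqrt\delta\qquad\text{for }|y|\le1 .
\end{equation}

We next find a point near the pole of $\omega$ where $W$ is not too small. Choose $c_0>0$ and $0<\eta_0\le1$ such that $|V|\ge c_0|y|^2$ and $|y^2\omega'|\ge c_0$ for $|y|\le\eta_0$. Put $\eta=c't/n$, with $c'\le c_0/20$ so small that $\eta\le\eta_0$. This is possible because $t\le Cn$.

For any $a$, the mean of $1/|y-a|$ over the disc $|y|\le\eta$ is at most $2/\eta$. On this disc $1+|a|\le2+|y-a|$, so the mean of $(1+|a|)/|y-a|$ is at most $5/\eta$. Hence the disc contains a point $y_*\ne0$ with
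$$\sum_{k=1}^{n'}\frac{1+|a_k|}{|y_*-a_k|}\le\frac{5n'}{\eta}.$$
At this point $|R'/R|\le10n/\eta$. The inequality between the arithmetic and geometric means gives $|pq|\ge(\eta/5)^{2n}$ there. Consequently
$$|W(y_*)|\ge c_0\Big(\frac\eta5\Big)^{2n}(c_0t-10n\eta)\ge\frac{c_0^2\,t}{2}\Big(\frac{c't}{5n}\Big)^{2n}.$$
Comparison with (\ref{Wup}) yields $\sqrt\delta\ge(ct/n)^{2n+1}$, and (\ref{lower}) is proved.

It remains to deduce (\ref{theta}). Put $\mathcal L=\log(1/\delta)$. By (\ref{lower}), $n\ge ct$ and $\mathcal L\le6n\log(n/ct)$. If $n\le\mathcal L$, the last logarithm is at most $C\log(e+\mathcal L/t)$, so $n\ge c\mathcal N$. If $n>\mathcal L$, the same conclusion is immediate.

For the upper bound take $m=\lceil C_1\mathcal N\rceil$ in (B). The ratio of $1+u/\log(e+u)$ to $(e+u)^{1/2}$ is bounded below for $u\ge0$. So for large $C_1$ we have $m/(At)\ge2(e+\mathcal L/t)^{1/2}$, and then
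$$(2m+1)\log\frac m{At}\ge m\log(e+\mathcal L/t)\ge C_1(t+\mathcal L).$$
Since $t\ge1$, the right-hand side of (\ref{upper}) is at most $\delta$ once $C_1$ is large enough. This completes the proof of (C).

In particular, (\ref{lower}) shows that no finite composition of steps equals $\Phi_t$ on $\widehat\M$ for any $t>0$. Our lower bounds use the $C^1$ norm and the freedom in one spin length. Whether they persist in the uniform norm on a single symplectic leaf is left open, as is their extension to the $xyz$ magnet.

\end{document}
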